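\documentclass[11pt,fleqn]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ch}{\mathit{ch}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof.}\mbox{ \ }}%
        {\qquad\hspace*{\fill}$\Box$\end{trivlist}}

\newcommand{\qitee}[1]{\noindent\leavevmode\hangindent1.5\parindent%
        \noindent\hbox to1.5\parindent{#1\hss}\ignorespaces}

\title{\textbf{A dichotomy for distance coloring of sparse graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $\MF$ be a class of graphs closed under taking subgraphs, and let
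$f(\Delta)$ be the largest chromatic number of the square of a graph
of $\MF$ with maximum degree at most $\Delta$. We prove that either
$f(\Delta)=O(\Delta)$ or $f(\Delta)=\Omega(\Delta^2/\log\Delta)$. The
first case occurs precisely when, for some $r$, no graph of $\MF$ has
an $r$-regular subgraph. For classes of girth at least $7$ we obtain a
sharp form: either $f(\Delta)\le(1+o(1))\Delta$ or
$f(\Delta)=\Theta(\Delta^2/\log\Delta)$. In particular, graphs of
bounded degeneracy and girth at least $7$ have distance-two colorings
with $(1+o(1))\Delta$ colors, which is false for girth $6$. These
results extend to all even powers, and to hereditary classes excluding
a complete bipartite subgraph.

\bigskip\noindent
\emph{Keywords}: Distance-two coloring; graph powers; regular
subgraphs; sparse graphs.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph, with maximum degree $\Delta(G)$. The
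\emph{$d$-th power} $G^d$ has the same vertices as $G$, two of them
being adjacent when their distance in $G$ is at most $d$. A proper
coloring of $G^2$ is a \emph{distance-two coloring} of $G$. For a class
$\MF$ and an integer $s\ge1$, we write
\[
f_{\MF,s}(\Delta)=\max\{\chi(G^{2s})\,:\,G\in\MF,\ \Delta(G)\le\Delta\}.
\]
This function has order $\Delta^s$ for the class of forests, and is
$O(\Delta^{2s})$ for every class. We want to know how sparse a class
has to be in order to behave like the forests, and what can happen
between these two extremes.

\medskip

Several sufficient conditions are known. Squares of graphs on a fixed
surface can be colored with $(\frac32+o(1))\Delta$
colors~\cite{AEH,HHMR}. Squares of $k$-degenerate graphs are
$(2k-1)\Delta$-degenerate (see~\cite{HHMR}), and more generally
$f_{\MF,s}(\Delta)=O(\Delta^s)$ whenever $\MF$ has bounded
degeneracy~\cite{AH}.

Dvo\v{r}\'ak and Esperet~\cite{DE} found a necessary and sufficient
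condition for a stronger property. In their setting each vertex $v$
comes with a set $\Sigma(v)$ of at most $\rho$ of its neighbors, which
must get distinct colors. They showed that $O(\rho)$ colors always
suffice in a class if and only if its star chromatic number is bounded.
This does not settle the question for squares, because their
obstructions have $\rho=2$ and large maximum degree. For instance,
1-subdivisions of cliques have unbounded star chromatic number, but they
are 2-degenerate.

\medskip

A second line of research asks when the trivial lower bound $\Delta+1$
on $\chi(G^2)$ is nearly attained. For large $\Delta$, planar graphs of
girth at least $6$ need at most $\Delta+2$ colors~\cite{DKNS}. If the
maximum average degree is bounded by a constant smaller than $4$, then
$\Delta+O(1)$ colors suffice~\cite{BLP,Yan}, but there are graphs of
maximum average degree less than $4$ that need $5\Delta/2$
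colors~\cite{HKP}. Girth alone is of little help: Alon and
Mohar~\cite{AM} proved that the maximum of $\chi(G^2)$ over all graphs of
girth at least $g$ is $\Theta(\Delta^2/\log\Delta)$, for every fixed
$g\ge7$. To our knowledge, no bound of the form $(1+o(1))\Delta$ was
known for $k$-degenerate graphs of large fixed girth with $k$ arbitrary.

\medskip

A class is \emph{monotone} if it is closed under taking subgraphs, and
\emph{hereditary} if it is closed under taking induced subgraphs. It is
\emph{weakly sparse} if for some $t$ none of its members contains
$K_{t,t}$ as a subgraph. We say that it \emph{excludes regular
subgraphs} if for some $r\ge1$ none of its members has a (non-empty)
$r$-regular subgraph. Classes of bounded degeneracy have this property.
So do some classes of unbounded degeneracy, by a construction of Pyber,
R\"odl and Szemer\'edi~\cite{PRS}.

\medskip

We show that this property answers both questions. Let $\MF$ be
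monotone, or hereditary and weakly sparse. In Section~\ref{sec:reg} we
prove that $f_{\MF,s}(\Delta)=O(\Delta^s)$ if $\MF$ excludes regular
subgraphs. In Section~\ref{sec:rand} we prove that
$f_{\MF,s}(\Delta)=\Omega(\Delta^{2s}/\log\Delta)$ if it does not. Thus
no intermediate growth is possible. In Section~\ref{sec:girth} we turn
to classes of girth more than $6s$, and improve the first bound to
$(1+o(1))\Delta^s$, which is optimal already for forests.
Section~\ref{sec:rem} discusses the hypotheses and what remains open.

\section{Regular subgraphs}\label{sec:reg}

We denote by $\lambda(G)$ the largest eigenvalue of the adjacency matrix
of $G$, by $\delta(G)$ its minimum degree and by $\ad(G)$ its average
degree. Logarithms are natural unless a base is shown. Our first main
result is the following.

\begin{theorem}\label{th:1}
For every integer $s\ge1$ there is a constant $c_s>0$ such that, for
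every class $\MF$ that is monotone, or hereditary and weakly sparse, the
five conditions below are equivalent.

\smallskip
\qitee{(i)} $\MF$ excludes regular subgraphs.

\smallskip
\qitee{(ii)} For some $K$, all $G\in\MF$ satisfy
$\lambda(G)^2\le K\Delta(G)$.

\smallskip
\qitee{(iii)} For some $C$, the graph $G^{2s}$ is
$C\Delta(G)^s$-degenerate for all $G\in\MF$.

\smallskip
\qitee{(iv)} $f_{\MF,s}(\Delta)=O(\Delta^s)$.

\smallskip
\qitee{(v)} $f_{\MF,s}(\Delta)<c_s\Delta^{2s}/\log\Delta$ for at least
one integer $\Delta\ge2$.
\end{theorem}

Greedy coloring gives (iii) $\Rightarrow$ (iv), and (iv) $\Rightarrow$
(v) follows by taking $\Delta$ large. We prove (i) $\Rightarrow$ (ii)
$\Rightarrow$ (iii) here, and (v) $\Rightarrow$ (i) in the next section.

\smallskip

Let $\lambda=\lambda(G)$. Taking a Perron eigenvector in each component
of $G$, we obtain numbers $x_v>0$ with
$\sum_{v\in N(u)}x_v\le\lambda x_u$ for every vertex $u$. We call them
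\emph{Perron weights}. By induction on $i$, the vertices at distance $i$
from $u$ have total weight at most $\lambda^ix_u$. Hence, for every
$b>0$,
\begin{equation}\label{eq:perron}
\text{at most $\lambda^i/b$ vertices $v$ at distance $i$ from $u$ satisfy
$x_v\ge b\,x_u$.}
\end{equation}

\noindent
\emph{Proof of (ii) $\Rightarrow$ (iii).} Order the vertices by
non-increasing Perron weight. By~(\ref{eq:perron}), each vertex has at
most $\lambda+\dots+\lambda^{2s}\le 2s(K\Delta(G))^s$ earlier neighbors
in $G^{2s}$.\hfill$\Box$

\medskip

Hayes~\cite{Hay} proved that bounded degeneracy implies (ii).
Dvo\v{r}\'ak and Mohar~\cite{DM} studied the graphs all of whose
subgraphs satisfy the inequality in (ii), and Alon~\cite{Alon} showed
that their degeneracy is unbounded. Dvo\v{r}\'ak and Mohar also bounded
the eigenvalues of the graphs of~\cite{PRS}, by sampling one side of an
unbalanced bipartite subgraph. We use the same device, in the following
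form. Here $e(A,B)$ is the number of edges between $A$ and $B$.

\begin{lemma}\label{lem:sample}
Let $A$ and $B$ be disjoint sets of vertices with $e(A,B)>0$, let
$1\le\alpha\le\beta$, and suppose that each vertex of $B$ has at most
$\beta$ neighbors in $A$. Then there are $A'\subseteq A$ and
$B'\subseteq B$ such that each vertex of $B'$ has at most $3\alpha$
neighbors in $A'$, and the bipartite graph between $A'$ and $B'$ has
average degree at least $\alpha\, e(A,B)/(\alpha|A|+\beta|B|)$.
\end{lemma}
\begin{proof}
Put each vertex of $A$ in $A'$ independently with probability
$\pi=\alpha/\beta$, and let $B'$ consist of the vertices of $B$ with at
most $3\alpha$ neighbors in $A'$. Let $uv$ be an edge with $u\in A$ and
$v\in B$. Given that $u\in A'$, with probability at least $1/2$ the
vertex $v$ has at most $2\alpha$ other neighbors in $A'$, and then
$v\in B'$. So $\EE\,2e(A',B')\ge\pi e(A,B)$, while
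$\EE(|A'|+|B|)=\pi|A|+|B|$. In some outcome, $2e(A',B')/(|A'|+|B|)$ is at
least the quotient of these two numbers.
\end{proof}

For a graph $G$ with at least one edge, let
$\varphi(G)=\ad(G)^2/\Delta(G)$. The next statement is a regularization
lemma in the spirit of Erd\H{o}s and Simonovits~\cite{ES}.

\begin{lemma}\label{lem:regularize}
There is an absolute constant $L$ such that every graph $G$ with an edge
has an induced subgraph $H$ with $\delta(H)\ge\varphi(G)/2$ and
$\Delta(H)\le L\,\delta(H)$.
\end{lemma}
\begin{proof}
Choose an induced subgraph $H$ maximizing $\varphi$. Let $n=|V(H)|$,
$a=\ad(H)$ and $\Delta(H)=\Lambda a$. Then
$a\ge a/\Lambda=\varphi(H)\ge\max(\varphi(G),1)$. By maximality, every
induced subgraph of $H$ has average degree at most $a$, and so
$\delta(H)\ge a/2$. It remains to bound $\Lambda$. Assume that
$\Lambda>256$, and let $J=\log_2\Lambda$.

Let $A$ be the set of vertices of degree at most $4a$ in $H$, so that
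$|A|\ge3n/4$. The set $A$ spans fewer than $an/16$ edges, as otherwise
$\varphi(H[A])\ge a/256>\varphi(H)$. Thus at least $an/4$ edges leave
$A$. Consequently, for some $i\ge2$, the set $B_0$ of vertices with
degree in $(2^ia,2^{i+1}a]$ satisfies $e(A,B_0)\ge an/(4J)$.

We have $|B_0|\le n/2^i$, and at most $|B_0|/(16J)$ vertices of $B_0$
have more than $16Ja$ neighbors in $B_0$. Deleting them leaves a set $B$
with $e(A,B)\ge an/(8J)$. Apply Lemma~\ref{lem:sample} with $\alpha=a$
and $\beta=2^{i+1}a$, noting that $\alpha|A|+\beta|B|\le3an$. The graph
$H[A'\cup B']$ has average degree at least $a/(24J)$ and maximum degree
at most $17Ja$. By the choice of $H$ we get
$\Lambda\le10^4(\log_2\Lambda)^3$, and so $\Lambda$ is bounded.
\end{proof}

\begin{lemma}\label{lem:spectral}
There is an absolute constant $c>0$ such that every graph $G$ with an
edge has a subgraph $H$ with $\varphi(H)\ge c\,\lambda(G)^2/\Delta(G)$.
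\end{lemma}
\begin{proof}
Write $\lambda=\lambda(G)$, $\Delta=\Delta(G)$ and $K=\lambda^2/\Delta$.
We may assume that $G$ is connected and, since $\varphi(K_2)=1$, that
$K\ge2$. Let $x$ be the positive eigenvector with $\sum x_v^2=1$. We
write every edge as $uv$ with $x_u\le x_v$. Its \emph{mass} is
$x_ux_v/\lambda$ and its \emph{type} is $\lambda x_u/x_v$. The total mass
is $1/2$.

An edge $uv$ of type at most $K/4$ has mass at most $x_v^2/(4\Delta)$, so
these edges have total mass at most $1/4$. As
$\sum_{j\ge1}1/(8j^2)<1/4$, there is $j\ge1$ such that, with
$\theta=2^{j-3}K$, the edges of type in $(\theta,2\theta]$ have total
mass at least $1/(8j^2)$. Considering a random partition, we find a
partition $(V',V'')$ of $V(G)$ such that those of these edges with
$u\in V'$ and $v\in V''$ have total mass at least $1/(32j^2)$.

Let $\tau=\lambda/\theta$. Types are at most $\lambda$, so $\tau>1$. For
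$i\in\mathbb{Z}$ let
\[
A_i=\{u\in V':2^i\le x_u<2^{i+1}\},\qquad
B_i=\{v\in V'':\tau2^{i-1}\le x_v<\tau2^{i+1}\}.
\]
Each of the selected edges joins $A_i$ to $B_i$ for some $i$, and then
has mass at most $4^{i+1}/\theta$. Each vertex of $V''$ lies in two
consecutive sets $B_i$. Therefore
\[
\sum_i4^ie(A_i,B_i)\ge\frac{\theta}{128j^2}\qquad\text{and}\qquad
\sum_i4^i\bigl(|A_i|+\tau^2|B_i|\bigr)\le5\sum_vx_v^2=5 .
\]
So some $i$ satisfies
$e(A_i,B_i)\ge\theta(|A_i|+\tau^2|B_i|)/(640j^2)>0$.
By~(\ref{eq:perron}), a vertex of $A_i$ has at most $4\theta$ neighbors
in $B_i$, and a vertex of $B_i$ has at most $2\tau^2\theta$ neighbors in
$A_i$. Lemma~\ref{lem:sample} with $\alpha=2\theta$ and
$\beta=2\tau^2\theta$ gives a bipartite subgraph $H$ with
$\ad(H)\ge\theta/(640j^2)$ and $\Delta(H)\le6\theta$. Then
$\varphi(H)\ge2^{j-3}K/(6\cdot640^2j^4)$, and $2^j/j^4$ is bounded away
from zero.
\end{proof}

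To pass from nearly regular to regular subgraphs we quote a theorem of
Chakraborti, Janzer, Methuku and Montgomery.

\begin{theorem}\label{th:cjmm}{\bf\cite{CJMM}}
For each $L\ge1$ there is $c(L)>0$ such that every graph with average
degree $a$ and maximum degree at most $La$ has an $r$-regular subgraph
for all $r\le c(L)a$.
\end{theorem}

\noindent
\emph{Proof of (i) $\Rightarrow$ (ii).} Suppose that $G$ has an edge and
no $r$-regular subgraph. By Lemmas~\ref{lem:spectral}
and~\ref{lem:regularize}, it has a subgraph $H$ with
$\Delta(H)\le L\delta(H)$ and
$\delta(H)\ge c\lambda(G)^2/(2\Delta(G))$. Theorem~\ref{th:cjmm} gives
$\delta(H)<r/c(L)$, so $\lambda(G)^2=O(r\Delta(G))$.\hfill$\Box$

\medskip

The constants in these proofs are absolute, which yields an explicit
bound on the choice number $\ch$.

\begin{corollary}\label{cor:r}
There is a constant $C$ such that every graph $G$ with no $r$-regular
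subgraph satisfies $\ch(G^2)\le Cr\Delta(G)+1$.
\end{corollary}

\section{Random subgraphs}\label{sec:rand}

Alon and Mohar~\cite{AM} obtained their lower bound from sparse random
graphs. We show that the same bound is attained by induced subgraphs of
any weakly sparse graph with a dense enough regular subgraph.

\begin{theorem}\label{th:lower}
For every $s\ge1$ there is $c_s>0$ with the following property. For all
$t,\Delta\ge2$ there is $k$ such that every graph with a $k$-regular
subgraph and no $K_{t,t}$ subgraph has an induced subgraph $H$ with
$\Delta(H)\le\Delta$ and $\chi(H^{2s})\ge c_s\Delta^{2s}/\log\Delta$.
\end{theorem}

\noindent
\emph{Proof of (v) $\Rightarrow$ (i) of Theorem~\ref{th:1}.} Suppose that
(i) fails. If $\MF$ is weakly sparse, then Theorem~\ref{th:lower} shows
that (v) fails. Otherwise $\MF$ is monotone and contains all bipartite
graphs. We then apply Theorem~\ref{th:lower} with $t=2$ to a $k$-regular
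bipartite graph without $4$-cycles.\hfill$\Box$

\medskip

The first step towards Theorem~\ref{th:lower} replaces the regular
subgraph by an induced one.

\begin{lemma}\label{lem:induced}
If $G$ has a $k$-regular subgraph with $k\ge1$, then it has an induced
subgraph $H$ with $\varphi(H)\ge k/400$.
\end{lemma}
\begin{proof}
Let $\phi$ be the maximum of $\varphi$ over the induced subgraphs of $G$.
Let $U_0$ be the vertex set of the regular subgraph and $n=|U_0|$. Given
$U_i$, define $t_i$ so that $G[U_i]$ has $t_i\phi n/2$ edges. Stop if
$t_i<256$. Otherwise obtain $U_{i+1}$ by deleting the vertices of degree
more than $t_i^{3/2}\phi$ in $G[U_i]$; there are at most $n/\sqrt{t_i}$
of them. By the definition of $\phi$, the graph $G[U_{i+1}]$ has average
degree at most $t_i^{3/4}\phi$. Thus $t_{i+1}\le t_i^{3/4}\le t_i/4$.

Hence the process stops after at most
$\frac n{16}(1+\frac12+\frac14+\cdots)=\frac n8$ vertices have been
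deleted. At least $3kn/8$ edges of the regular subgraph remain, and so
$3k/4<256\phi$.
\end{proof}

We also need the counting lemma of Kleitman and Winston~\cite{KW}, in the
form given in~\cite{Sam}.

\begin{lemma}\label{lem:kw}{\bf\cite{KW,Sam}}
Let $Q$ be a graph with at most $n$ vertices, let $q$ be a positive
integer, and let $\beta\in[0,1]$ and $R\ge e^{-\beta q}n$. If every set
$X$ of at least $R$ vertices spans at least $\beta\binom{|X|}2$ edges,
then for each $m\ge q$ the graph $Q$ has at most
$\binom nq\binom R{m-q}$ independent sets of size $m$.
\end{lemma}

\noindent
\emph{Proof of Theorem~\ref{th:lower}.} Let $h=\Delta/(2(s+1)L)$. Since
we are free to decrease $c_s$, we may assume that $h$ is large in terms
of $s$. By Lemmas~\ref{lem:induced} and~\ref{lem:regularize}, we may work
in a graph $G$ with no $K_{t,t}$ subgraph, with $n$ vertices and all
degrees in $[\delta,L\delta]$, where $\delta\ge k/800$. The notation
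$o(\cdot)$ refers to $\delta\to\infty$ with $s$, $t$ and $h$ fixed. Set
\[
p=h/\delta,\qquad \nu=pn,\qquad \beta=\frac{h^2}{10\nu},\qquad
\gamma=h^{-6s}.
\]
By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, any $y$ vertices
of $G$ span $O(y^{2-1/t})$ edges. In particular $\nu\to\infty$. Moreover,
for fixed $\ell\ge3$,
\begin{equation}\label{eq:cycles}
\text{every vertex $v$ lies on $o(\delta^{\ell-1})$ cycles of length
$\ell$,}
\end{equation}
because such a cycle is given by a path of length $\ell-3$ from $v$ to
some $v'$, together with an oriented edge inside $N(v)\cup N(v')$.

\medskip\noindent
\emph{The graph $H$.} Let $V_0,\dots,V_s$ be independent random sets,
each containing each vertex independently with probability $p$, and let
$Z$ be their union. The \emph{ball} of $u\in V_0$ is the set of vertices
at distance at most $s$ from $u$ in $G[Z]$. Call $u$ \emph{good} if its
ball induces a tree, and every vertex of the ball lies in only one of the
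sets $V_j$ and has between $h/2$ and $2Lh$ neighbors in each of them. Let
$H$ be induced by the union of the balls of the good vertices. Then
$\Delta(H)\le\Delta$.

The expected number of paths of length at most $s$ in $G[Z]$ starting in
$V_0$ is $O_s(h^s\nu)$. Given that such a path is present, its last
vertex violates the degree condition with probability $e^{-\Omega(h)}$ by
the Chernoff bound, and lies in two sets $V_j$ with probability $o(1)$.
If the ball of $u$ does not induce a tree, then $G[Z]$ contains a cycle
of length $\ell\le2s+1$ and a path of length $i\le s$ from $u$ which
meets the cycle only in its last vertex. By~(\ref{eq:cycles}), the
expected number of these configurations is
$o(n\delta^{i+\ell-1}p^{i+\ell})=o(\nu)$. So the expected number of
vertices of $V_0$ that are not good is at most $\nu/100$. With
probability $1-o(1)$ all the sets $V_j$ have size between $3\nu/4$ and
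$2\nu$. Hence, with probability at least $4/5$, there are at least
$\nu/2$ good vertices.

Let $m=\lceil C\nu h^{-2s}\log h\rceil$, where $C$ is a large constant
depending only on $s$. We will show that with probability $1-o(1)$ no $m$
good vertices are independent in $H^{2s}$. Then some outcome has
$\chi(H^{2s})\ge\nu/(2m)$, which proves the theorem.

\medskip\noindent
\emph{An auxiliary graph.} Expose $V_s$ first. Let $Q$ be the graph whose
vertices are the vertices of $G$ with at least $h/2$ neighbors in $V_s$,
two of them being adjacent if they have a common neighbor in $V_s$.
By~(\ref{eq:cycles}) and Markov's inequality, with probability $1-o(1)$
we have $|V_s|\le2\nu$ and only $o(n\delta)$ cycles of length $4$ have two
opposite vertices in $V_s$. Fix such a set $V_s$. We claim that
\begin{equation}\label{eq:dense}
\text{every $X\subseteq V(Q)$ with $|X|\ge\gamma n$ spans at least
$\beta|X|^2/2$ edges of $Q$.}
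\end{equation}
Indeed, by the Cauchy--Schwarz inequality,
\[
\sum_{w\in V_s}\binom{|N(w)\cap X|}{2}\ge
\frac{h^2|X|^2}{16\nu}-Lhn .
\]
A pair with $i\ge1$ common neighbors in $V_s$ is counted
$i\le1+\binom i2$ times on the left, so the sum exceeds the number of
edges of $Q[X]$ by $o(n\delta)$. As $h^2|X|^2/\nu\ge\gamma^2hn\delta$,
this proves~(\ref{eq:dense}).

For $S\subseteq V_0$, let $T_0=S$, and for $1\le i\le s$ let $T_i$ be the
set of vertices of $V_i$ with a neighbor in $T_{i-1}$. Suppose that $S$
consists of $m$ good vertices and is independent in $H^{2s}$. Then the
balls of the vertices of $S$ are disjoint rooted trees. By induction,
each vertex of $T_i$ has depth $i$ in one of them, and for $i<s$ all its
neighbors in $V_{i+1}$ are its children. It follows that
\begin{equation}\label{eq:event}
\text{$T_{s-1}$ is an independent set of $Q$ of size at least
$M=m(h/2)^{s-1}$.}
\end{equation}
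So it suffices to show that, with probability $1-o(1)$, no set
$S\subseteq V_0$ of size $m$ satisfies~(\ref{eq:event}).

\medskip\noindent
\emph{The case $s=1$.} Apply Lemma~\ref{lem:kw} with $R=\gamma n$ and
$q=\lceil6\beta^{-1}\log h\rceil$. The expected number of independent
sets of $Q$ of size $2q$ contained in $V_0$ is at most
\[
\binom nq\binom{\gamma n}{q}p^{2q}\le
\Bigl(\frac{e^2\gamma\nu^2}{q^2}\Bigr)^q\le h^{-2q}=o(1).
\]
Since $2q\le m$ when $C\ge121$, we are done.

\medskip\noindent
\emph{The case $s\ge2$.} Expose also $V_0,\dots,V_{s-2}$, assume that
$|V_0|\le2\nu$, and fix $S$. Let $Y$ be the set of vertices of $Q$ that
are adjacent in $G$ to a vertex of $T_{s-2}$. If~(\ref{eq:event}) holds,
then $Y\cap V_{s-1}$ is independent in $Q$ and has at least $M$ elements.
If $p|Y|<M/8$, this has probability at most $(e/8)^M\le e^{-M}$.

Otherwise take $Y'\subseteq Y$ of size $y=\lceil M/(8p)\rceil$. Note that
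$y\ge2\gamma n$ since $h$ is large, and that
$\theta=\lfloor\beta y/2\rfloor$ tends to infinity. Let $Q'$ be an
edge-maximal spanning subgraph of $Q[Y']$ with maximum degree at most
$\theta$. The vertices of degree less than $\theta$ in $Q'$ induce the
same graph in $Q$ as in $Q'$, so by~(\ref{eq:dense}) there are fewer than
$y/2$ of them. Hence $Q'$ has at least $\theta y/4$ edges. The expected
number $\mu$ of edges of $Q'$ inside $V_{s-1}$ is thus at least
$p\theta M/32$, and $p\theta\ge\beta M/32$. Each edge of $Q'$ meets fewer
than $2\theta$ others. By Janson's inequality (see~\cite{AS}), the
probability that $V_{s-1}$ spans no edge of $Q'$ is at most
$\exp(-\mu/(2+4p\theta))$.

In both cases~(\ref{eq:event}) has probability at most
$\exp(-c\min(M,\beta M^2))$, for an absolute constant $c>0$. We have
$M\ge mh/2$ and $\beta M^2\ge4^{1-s}Cm\log h/10$. So, for $C$ and $h$
large in terms of $s$, this probability is at most $h^{-3sm}$. There are
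at most $(2e\nu/m)^m\le h^{2sm}$ choices for $S$, and the union bound
completes the proof.\hfill$\Box$

\section{Large girth}\label{sec:girth}

When short cycles are forbidden, both sides of the dichotomy can be made
sharp. Alon and Mohar~\cite{AM} proved that
$\chi(G^{2s})=O(\Delta^{2s}/\log\Delta)$ for all graphs of girth more
than $6s$. By Theorem~\ref{th:1}, this is the exact order of
$f_{\MF,s}$ for every hereditary class of such graphs that does not
exclude regular subgraphs. Our second main result deals with the other
classes.

\begin{theorem}\label{th:2}
Let $s\ge1$ and let $\MF$ be a hereditary class of graphs of girth more
than $6s$. Then the three conditions below are equivalent.

\smallskip
\qitee{(i)} $\MF$ excludes regular subgraphs.

\smallskip
\qitee{(ii)} $f_{\MF,s}(\Delta)\le(1+o(1))\Delta^s$.

\smallskip
\qitee{(iii)} $f_{\MF,s}(\Delta)=o(\Delta^{2s}/\log\Delta)$.
\end{theorem}

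\begin{corollary}\label{cor:deg}
For every fixed $k$, the $k$-degenerate graphs $G$ of girth at least $7$
and maximum degree $\Delta$ satisfy $\chi(G^2)=(1+o(1))\Delta$.
\end{corollary}

Clearly (ii) implies (iii), and (iii) implies (i) by Theorem~\ref{th:1}.
For (i) $\Rightarrow$ (ii) we remove color classes in small batches, as
in the theorem of Pippenger and Spencer~\cite{PS}. That theorem, and the
more recent one of Kelly, K\"uhn and Osthus~\cite{KKO}, color unions of
nearly disjoint cliques when each vertex lies in a bounded number of
them. We face two further difficulties. A vertex of $G^2$ may lie in
$\Delta$ cliques of very different sizes, and its degree in $G^2$ may be
of order $\Delta^2$. We overcome the first in Lemma~\ref{lem:process},
and the second in Lemma~\ref{lem:class}.

\medskip

Call a graph $Q$ \emph{$(C,D,\gamma)$-separated} if $\Delta(Q)\le CD$ and
the following holds for every vertex $u$. There are a set $Z(u)$ of at
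most $\gamma D$ vertices, containing $u$ and disjoint from $N(u)$, and a
partition of $N(u)$ into \emph{parts} of size at most $D$, such that no
edge joins two different parts and every vertex outside $N(u)\cup Z(u)$
has at most $\gamma D$ neighbors in each part. Note that this forces
$1/D\le\gamma$.

The process in the next proof uses the martingale weights of Johansson
(see~\cite{MR}), which Martinsson~\cite{Mar} applied to fractional
coloring. The point here is to obtain the leading constant $1$.

\begin{lemma}\label{lem:process}
For all $0<\eps\le1/100$ and $C\ge1$ there are $A$, $R$ and $\gamma>0$ as
follows. In every $(C,D,\gamma)$-separated graph one can give independent
random labels to the vertices, and define from them an independent set
$I$ and a set $J\supseteq I$, so that for every vertex $u$:

\smallskip
\qitee{(a)} the event $u\in J$ depends only on the label of $u$, and has
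probability at most $A/D$;

\smallskip
\qitee{(b)} the event $u\in I$ depends only on the labels at distance at
most $R$ from $u$;

\smallskip
\qitee{(c)} $(1-4\eps)/D\le\PP(u\in I)\le1/D$.
\end{lemma}
\begin{proof}
Let $M=Ce^{3/\eps}$, $A=e^{4M/\eps}$ and $R=\lceil CA/\eps\rceil$, and
let $\gamma\le\eps/A^2$ be sufficiently small. The label of $v$ is a
uniform point $(\xi_v^1,\dots,\xi_v^R)$ of $[0,1]^R$. Each vertex $v$ has
a \emph{rate} $p_v$, initially $(1-\eps)/D$.

There are $R$ rounds. In round $i$, a vertex $v$ is \emph{active} if
$\xi_v^i<p_v/R$. All rates are then updated simultaneously. If $v$ has an
active neighbor, its rate becomes $0$. Otherwise its rate is divided by
\[
k_v=\prod_{z\in N(v)}(1-p_z/R).
\]
If the result exceeds $A/D$, then $v$ is \emph{capped} and its rate
becomes $0$. Thus rates never exceed $A/D$, and
$k_v\ge1-CA/R\ge1-\eps$.

Let $I$ consist of the vertices that, in some round, are active and have
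no active neighbor. A rate which is $0$ stays $0$, so $I$ is independent.
Let $J$ consist of the vertices $v$ with $\xi_v^i<A/(RD)$ for some $i$.
Then $I\subseteq J$, and (a) and (b) hold. Each rate is a
supermartingale, which gives the upper bound in (c). Fix $u$. We will
show that
\begin{equation}\label{eq:rate}
\EE\,p_u\ge(1-\eps)^2/D\quad\text{at the start of every round.}
\end{equation}
Inclusion--exclusion over the rounds then gives
$\PP(u\in I)\ge(1-\eps)^3/D-(A/D)^2\ge(1-4\eps)/D$.

Let $\PP^*$ be the law of the modified process in which the neighbors of
$u$ are never active, all other rules being unchanged. Consider a history
of some initial rounds in which no neighbor of $u$ is active. Its
probability under $\PP$ is its probability under $\PP^*$ times the
product of the successive values of $k_u$. Unless $u$ has been capped,
its rate is $(1-\eps)/D$ divided by the same product. So~(\ref{eq:rate})
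follows if we prove that, under $\PP^*$, the vertex $u$ is capped with
probability at most $\eps$. From now on we work with $\PP^*$.

Let $O$ be the set of vertices outside $N(u)\cup Z(u)$. Condition on the
history before some round, let $X$ be a part of $N(u)$, and let
$m_X=\sum_{v\in X}p_v$. For $v\in X$, let $Y_v$ be the indicator that $v$
has no active neighbor in $O$ in this round, divided by the probability
of that event. Set $\sigma_X=\sum_{v\in X}p_vY_v$, so that
$\EE\,\sigma_X=m_X$. All neighbors of $v$ outside $O$ lie in
$X\cup Z(u)$. Hence the next value of $m_X$ is at most
\begin{equation}\label{eq:step}
\frac{\sigma_X}{1-(m_X+A\gamma)/R}.
\end{equation}
For $v,v'\in X$, possibly equal, we have
\[
\mathrm{Cov}(Y_v,Y_{v'})=\prod_{z\in O\cap N(v)\cap N(v')}
\!\!(1-p_z/R)^{-1}-1\le\frac{2A}{D}\,|O\cap N(v)\cap N(v')|.
\]
Each $z\in O$ has at most $\gamma D$ neighbors in $X$, and at most
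$CD|X|$ edges leave $X$. Therefore
\[
\mathrm{Var}\,\sigma_X\le\frac{2A^3}{D^3}\sum_{z\in O}|N(z)\cap X|^2
\le 2A^3C\gamma\,\frac{|X|}{D}.
\]
Let $\ME$ be the event that $\sigma_X\le m_X+\gamma^{1/3}$ for all parts
and all rounds. By Chebyshev's inequality, $\ME$ fails with probability
at most $2A^3C^2R\gamma^{1/3}\le\eps/2$.

On $\ME$, the successive values of $m_X$ are bounded by the iterates of
the increasing map
\[
m\mapsto\frac{m+\gamma^{1/3}}{1-(m+A\gamma)/R},
\]
started at $1-\eps$. For $\gamma=0$ this map decreases $1/m$ by exactly
$1/R$, so its first $R$ iterates are at most $(1-\eps)/\eps$. By
continuity, if $\gamma$ is small enough then on $\ME$ we have
$m_X\le1/\eps$ for all parts and all rounds.

Let $W_i$ be the sum of the rates in $N(u)$ at the start of round $i$.
Let $\ME_i$ be the event that $m_X\le1/\eps$ for all parts at the start
of each of the rounds $1,\dots,i$. By~(\ref{eq:step}),
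\[
\EE[W_{i+1}\mathbf{1}_{\ME_{i+1}}]\le
\Bigl(1-\frac2{\eps R}\Bigr)^{-1}\EE[W_i\mathbf{1}_{\ME_i}].
\]
Since $W_1\le C$ and $\ME\subseteq\ME_i$, we get
$\EE[W_i\mathbf{1}_{\ME}]\le Ce^{3/\eps}=M$ for all $i\le R$. By Markov's
inequality, with probability at least $1-\eps$ we have
$\sum_iW_i/R\le2M/\eps$. In that case the product of all the values of
$k_u$ is at least $\exp(-2\sum_iW_i/R)\ge1/A$, and $u$ is never capped.
\end{proof}

For the rest of this section, fix $s\ge1$, $K\ge1$ and
$0<\eps\le1/100$, and set
\[
K'=2sK^s,\qquad \eta=\eps/K',\qquad T=\lceil1/\eps\rceil,\qquad
b=K^s/(\eta\eps).
\]
Let $\Delta$ be large in terms of these constants. Let $G$ have girth
more than $6s$, maximum degree at most $\Delta$, and
$\lambda(G)^2\le K\Delta$. Let $x$ be its Perron weights, and define the
\emph{level} of a vertex $v$ as $\lfloor\log_bx_v\rfloor$.

Let $S(w)$ be the set of vertices at distance exactly $s$ from $w$, and
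let $P(w)$ be the set of neighbors $v$ of $w$ in $G^{2s}$ with
$x_v\ge x_w$. A set $U\subseteq V(G)$ is \emph{$D$-thin} if
\[
|U\cap S(w)|\le D\quad\text{and}\quad|U\cap P(w)|\le K'D\quad
\text{for every vertex $w$.}
\]
By~(\ref{eq:perron}), the set $V(G)$ is $\Delta^s$-thin. To reduce the
degrees we discard every $T$-th level, as Baker~\cite{Bak} does with the
layers of a planar graph.

\begin{lemma}\label{lem:class}
There are constants $A$ and $R'$, depending only on $s$, $K$ and $\eps$,
as follows. Let $U$ be $D$-thin, where $\eta\Delta^s\le D\le\Delta^s$,
and let $j$ be an integer. From independent random labels on the vertices
one can define sets $I\subseteq J\subseteq U$, with $I$ independent in
$G^{2s}$, so that for every $u\in U$:

\smallskip
\qitee{(a)} the event $u\in J$ depends only on the label of $u$, and has
probability at most $A/D$;

\smallskip
\qitee{(b)} the event $u\in I$ depends only on the labels at distance at
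most $R'$ from $u$ in $G$;

\smallskip
\qitee{(c)} if the level of $u$ is not $j$ modulo $T$, then
$\PP(u\in I)\ge(1-6\eps)/D$.
\end{lemma}
\begin{proof}
Discard the vertices of $U$ whose level is $j$ modulo $T$. The others
split into \emph{blocks}, each made of $T-1$ consecutive levels. Let $Q$
be the graph on these vertices in which two vertices are adjacent if they
lie in the same block and are at distance exactly $2s$ in $G$. Let $Z(u)$
be the set of vertices of the block of $u$ at distance less than $2s$
from $u$. Inside a block, Perron weights differ by a factor of at most
$b^T$. So~(\ref{eq:perron}) gives $\Delta(Q)\le CD$ with
$C=b^TK^s/\eta$, and $|Z(u)|=O(\Delta^{s-1/2})$. Take $A$, $R$ and
$\gamma$ from Lemma~\ref{lem:process}. As $\Delta$ is large,
$|Z(u)|\le\gamma D$ for all $u$.

We check that $Q$ is $(C,D,\gamma)$-separated. Two vertices at distance
$2s$ are joined by a unique shortest path; call its central vertex their
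\emph{midpoint}. If three vertices are pairwise at distance $2s$, the
three shortest paths have at most $6s$ edges in total, so their union is
a tree. It follows that the three pairs have the same midpoint.

Partition the neighbors $v$ of $u$ in $Q$ according to the midpoint of
$u$ and $v$. The part $X_w$ with midpoint $w$ lies in $U\cap S(w)$, so it
has size at most $D$. By the previous paragraph, no edge of $Q$ joins two
different parts. Now let $z\notin N_Q(u)\cup Z(u)$ have a neighbor
$v\in X_w$ in $Q$. Then $z$ is in the block of $u$, and so is at distance
more than $2s$ from $u$. Suppose that $z$ has another neighbor
$v'\in X_w$ at distance $2s$ from $v$. The midpoint of $v$ and $v'$ is
$w$, so $z$ is at distance $s$ from $w$ and at most $2s$ from $u$, a
contradiction. Hence all neighbors of $z$ in $X_w$ lie in $Z(v)$, and
there are at most $\gamma D$ of them, as required.

Let $I_0\subseteq J$ be the sets given by Lemma~\ref{lem:process} for
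$Q$. Obtain $I$ from $I_0$ by deleting every vertex $u$ for which there
is

\smallskip
\qitee{(1)} a vertex $v\in I_0$ in a higher block, at distance exactly
$2s$ from $u$; or

\smallskip
\qitee{(2)} a vertex $v\in J\setminus\{u\}$ with $x_v\ge x_u$, at
distance less than $2s$ from $u$.

\smallskip\noindent
Then $I$ is independent in $G^{2s}$, and (a) and (b) hold with
$R'=2s(R+1)$. In (1), the levels of $u$ and $v$ differ by at least two,
so $x_v\ge bx_u$. By~(\ref{eq:perron}) there are at most
$K^s\Delta^s/b\le\eps D$ candidates for $v$. The events $u\in I_0$ and
$v\in I_0$ are independent, since $u$ and $v$ lie in different components
of $Q$. So $u$ is in $I_0$ and deleted by (1) with probability at most
$\eps/D$. It is in $I_0$ and deleted by (2) with probability at most
$O(\Delta^{s-1/2})(A/D)^2\le\eps/D$. This proves (c).
\end{proof}

\begin{lemma}\label{lem:batch}
Let $U$ be $D$-thin, where $\eta\Delta^s\le D\le\Delta^s$. Then $U$ can
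be made $(1-\eps)D$-thin by removing at most $(1+16\eps)\eps D$
independent sets of $G^{2s}$.
\end{lemma}
\begin{proof}
Let $k$ be the least multiple of $T$ with $k\ge(1+15\eps)\eps D$. For
$j=1,\dots,k$, let $I_j\subseteq J_j$ be given by Lemma~\ref{lem:class},
using fresh labels for each $j$. We remove $I_1,\dots,I_k$.

Let $X$ be one of the sets $U\cap S(w)$ or $U\cap P(w)$. Let $D_X$ be $D$
or $K'D$ accordingly, so that $|X|\le D_X$. Say that $u\in X$ is
\emph{served} by $j$ if $u\in I_j$ and $|I_j\cap X|\le\log\Delta$. By (a)
and Markov's inequality,
\[
\PP\bigl(u\in J_j\text{ and }|J_j\cap X|>\log\Delta\bigr)\le
\frac AD\cdot\frac{AK'}{\log\Delta-1}\le\frac\eps D .
\]
So for at least $(1-\eps)k$ values of $j$, the vertex $u$ is served by
$j$ with probability at least $(1-7\eps)/D$. The probability that it is
never served is at most
\[
\exp\bigl(-(1-\eps)(1-7\eps)(1+15\eps)\eps\bigr)\le
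\exp(-\eps-5\eps^2)\le1-\eps-\eps^2 .
\]
The number of vertices of $X$ that are never served is a function of the
$k\le D$ mutually independent random sets $I_j$, and changing one of them
changes it by at most $\log\Delta$. By the bounded differences inequality
(see~\cite{AS}), it exceeds $(1-\eps)D_X$ with probability at most
$\exp(-\eps^4D/(2\log^2\Delta))$.

This bad event depends only on the labels at distance at most $R'+2s$
from $w$. It is therefore mutually independent of all but $\Delta^{O(1)}$
other bad events. Since $D\ge\eta\Delta$ and $\Delta$ is large, the
Lov\'asz Local Lemma (see~\cite{AS}) gives an outcome in which no bad
event occurs. Served vertices are removed, so the remaining set is
$(1-\eps)D$-thin.
\end{proof}

\noindent
\emph{Proof of (i) $\Rightarrow$ (ii) of Theorem~\ref{th:2}.} By
Theorem~\ref{th:1} there is $K\ge1$ such that
$\lambda(G)^2\le K\Delta(G)$ for all $G\in\MF$. Fix $\eps$, let $\Delta$
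be large, and let $G\in\MF$ have maximum degree at most $\Delta$.
Starting with $U=V(G)$ and $D=\Delta^s$, apply Lemma~\ref{lem:batch}
until $D<\eta\Delta^s$, giving a new color to each removed set. This uses
at most
\[
\sum_{i\ge0}(1+16\eps)\,\eps\,(1-\eps)^i\Delta^s=(1+16\eps)\Delta^s
\]
colors. Now every set $P(w)$ contains at most
$K'\eta\Delta^s=\eps\Delta^s$ uncolored vertices. We color these vertices
greedily, by non-increasing Perron weight, with at most $\eps\Delta^s+1$
new colors. Thus $\chi(G^{2s})\le(1+18\eps)\Delta^s$.\hfill$\Box$

\section{Remarks}\label{sec:rem}

The girth in Corollary~\ref{cor:deg} cannot be lowered. The incidence
graph of a Steiner triple system on $n\ge7$ points is $3$-degenerate, and
has girth $6$ and maximum degree $\Delta=(n-1)/2$. Its square contains a
clique of size $2\Delta+1$.

Theorem~\ref{th:1} does not extend to all hereditary classes. Complete
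graphs satisfy (iv) but not (i). The gap itself also disappears:
Kr\'al'~\cite{Kral} proved that $f_{\MF,1}(\Delta)$ has order
$\Delta^{3/2}$ for the class of chordal graphs.

\medskip

In the setting of~\cite{DE}, the classes with a linear bound for ordinary
coloring and for list coloring are different. For even powers,
Theorem~\ref{th:1} shows that they coincide. Our results also give a
bound in that setting which needs no assumption on the star chromatic
number. Suppose that $G$ has no $r$-regular subgraph, that every set
$\Sigma(v)$ has size at most $\rho$, and that every vertex lies in at
most $\rho'$ of these sets. The edges $uv$ with $u\in\Sigma(v)$ form a
subgraph of maximum degree at most $\rho+\rho'$. By
Corollary~\ref{cor:r}, lists of size $Cr(\rho+\rho')+1$ suffice for a
$\Sigma$-coloring.

\medskip

We leave two questions open. Our proof of Theorem~\ref{th:2} uses a fresh
palette for each batch, so it does not apply to lists. Does
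Corollary~\ref{cor:deg} hold for the choice number? We also obtain no
useful rate of convergence. Can the error term $o(\Delta)$ in
Corollary~\ref{cor:deg} be replaced by a constant depending only on $k$?

\begin{thebibliography}{99}\small

\bibitem{AH} G. Agnarsson and M.\,M. Halld\'orsson, Coloring powers of
planar graphs, \emph{SIAM J. Discrete Math.} 16 (2003).

\bibitem{Alon} N. Alon, A note on degenerate and spectrally degenerate
graphs, \emph{J. Graph Theory} 72 (2013).

\bibitem{AM} N. Alon and B. Mohar, The chromatic number of graph powers,
\emph{Combin. Probab. Comput.} 11 (2002).

\bibitem{AS} N. Alon and J.\,H. Spencer, \emph{The Probabilistic Method},
4th edition, Wiley, 2016.

\bibitem{AEH} O. Amini, L. Esperet and J. van den Heuvel, A unified
approach to distance-two colouring of graphs on surfaces,
\emph{Combinatorica} 33 (2013).

\bibitem{Bak} B.\,S. Baker, Approximation algorithms for NP-complete
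problems on planar graphs, \emph{J. ACM} 41 (1994).

\bibitem{BLP} M. Bonamy, B. L\'ev\^eque and A. Pinlou, List coloring the
square of sparse graphs with large degree, arXiv:1308.4197.

\bibitem{CJMM} D. Chakraborti, O. Janzer, A. Methuku and R. Montgomery,
Regular subgraphs at every density, arXiv:2411.11785.

\bibitem{DE} Z. Dvo\v{r}\'ak and L. Esperet, Distance-two coloring of
sparse graphs, \emph{European J. Combin.} 36 (2014).

\bibitem{DKNS} Z. Dvo\v{r}\'ak, D. Kr\'al', P. Nejedl\'y and
R. \v{S}krekovski, Coloring squares of planar graphs with girth six,
\emph{European J. Combin.} 29 (2008).

\bibitem{DM} Z. Dvo\v{r}\'ak and B. Mohar, Spectrally degenerate graphs:
Hereditary case, arXiv:1010.3367.

\bibitem{ES} P. Erd\H{o}s and M. Simonovits, Some extremal problems in
graph theory, in \emph{Combinatorial Theory and its Applications I},
North-Holland, 1970.

\bibitem{HHMR} F. Havet, J. van den Heuvel, C. McDiarmid and B. Reed,
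List colouring squares of planar graphs, arXiv:0807.3233.

\bibitem{Hay} T.\,P. Hayes, A simple condition implying rapid mixing of
single-site dynamics on spin systems, in \emph{Proc. FOCS 2006}.

\bibitem{HKP} H. Hocquard, S.-J. Kim and T. Pierron, Coloring squares of
graphs with mad constraints, arXiv:1902.08135.

\bibitem{KKO} T. Kelly, D. K\"uhn and D. Osthus, A special case of Vu's
conjecture: colouring nearly disjoint graphs of bounded maximum degree,
\emph{Combin. Probab. Comput.} 33 (2024).

\bibitem{KW} D.\,J. Kleitman and K.\,J. Winston, On the number of graphs
without 4-cycles, \emph{Discrete Math.} 41 (1982).

\bibitem{KST} T. K\H{o}v\'ari, V.\,T. S\'os and P. Tur\'an, On a problem
of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954).

\bibitem{Kral} D. Kr\'al', Coloring powers of chordal graphs,
\emph{SIAM J. Discrete Math.} 18 (2004).

\bibitem{Mar} A. Martinsson, Triangle-free $d$-degenerate graphs have
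small fractional chromatic number, preprint, 2025.

\bibitem{MR} M. Molloy and B. Reed, \emph{Graph Colouring and the
Probabilistic Method}, Springer, 2002.

\bibitem{PS} N. Pippenger and J. Spencer, Asymptotic behavior of the
chromatic index for hypergraphs, \emph{J. Combin. Theory Ser. A} 51
(1989).

\bibitem{PRS} L. Pyber, V. R\"odl and E. Szemer\'edi, Dense graphs
without 3-regular subgraphs, \emph{J. Combin. Theory Ser. B} 63 (1995).

\bibitem{Sam} W. Samotij, Counting independent sets in graphs,
\emph{European J. Combin.} 48 (2015).

\bibitem{Yan} M. Yancey, Coloring the square of a sparse graph $G$ with
almost $\Delta(G)$ colors, arXiv:1502.03132.

\end{thebibliography}

\end{document}
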